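\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{The three-colour Ramsey number\\ of odd cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R(C_n,C_n,C_n)$ be the least $N$ for which every three-colouring of the edges of $K_N$ has a monochromatic cycle of length $n$. Bondy and Erd\H{o}s conjectured that
$$R(C_n,C_n,C_n)=4n-3$$
for every odd $n\geq5$. This was known for $n=5$, for $n=7$ and, by the regularity method, for very large $n$. We prove it for every odd $n\geq9$, and so settle the three-colour conjecture in full. The main step is a structural result for a single colour, whose proof uses no regularity.
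\end{abstract}

Given graphs $G_1,G_2,G_3$, write $R(G_1,G_2,G_3)$ for the least $N$ such that, however the edges of $K_N$ are coloured with $1$, $2$ and $3$, some colour $i$ contains a copy of $G_i$.

A conjecture going back to Bondy and Erd\H{o}s~\cite{BE} asserts that the $k$-colour Ramsey number of $C_n$ is $2^{k-1}(n-1)+1$ for all odd $n\geq5$. For three colours, \L uczak~\cite{Lu} proved this asymptotically, and Kohayakawa, Simonovits and Skokan~\cite{KSS} proved it for sufficiently large $n$. Figaj and \L uczak~\cite{FL} found the asymptotics for three long cycles of any parities. Exact values were obtained by Benevides and Skokan~\cite{BS} for equal even cycles and by Ferguson~\cite{Fe} for cycles of mixed parity. Jenssen and Skokan~\cite{JS} proved the conjecture for every fixed $k$ and large $n$.

All of these results use connected-matchings and the regularity lemma, so they apply only to extremely long cycles. Some restriction on the length is needed when there are many colours, since Day and Johnson~\cite{DJ} showed that the conjecture fails for each fixed $n$ once $k$ is large. For three colours, the only short cases known to us are $n=5$, due to Yang and Rowlinson~\cite{YR}, and $n=7$, due to Faudree, Schelten and Schiermeyer~\cite{FSS}. We prove all the remaining cases, which gives the following.

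\begin{thA}
For every odd $n\geq5$, we have $R(C_n,C_n,C_n)=4n-3$.
\end{thA}

The lower bound is standard. Take four disjoint red cliques $V_1,\dots,V_4$ of order $n-1$, join $V_1$ to $V_2$ and $V_3$ to $V_4$ in blue, and colour the other edges green. In view of~\cite{YR,FSS}, we fix throughout
$$n=2\ell+1,\qquad \ell\geq4,\qquad N=4n-3=8\ell+1.$$

\section{A structural result for one colour}

Some colour has at least a third of the edges of $K_N$. We show that a graph this dense with no $C_n$ has a large, dense, induced bipartite subgraph. The threshold is given by the following function.

\begin{definition}
For $2\leq i\leq N$, let
$$\theta(i)=\begin{cases}\ell&\text{if }i<4\ell,\\ \max\{3\ell/2,\lfloor (i+2)/4\rfloor\}&\text{if }i\geq4\ell,\end{cases}$$
except that, when $\ell=4$, we put $\theta(16)=\theta(17)=5$ and $\theta(25)=7$. Let $f(h)=\sum_{i=2}^h\theta(i)$.
\end{definition}

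The function $\theta$ is non-decreasing. Summing gives $f(N)=175$ for $\ell=4$ and $f(N)=\lceil\frac{21}2\ell^2+2\ell\rceil$ for $\ell\geq5$. Hence
\begin{equation}\label{budget}
f(N)<\tfrac13\tbinom N2=\tfrac13(32\ell^2+4\ell).
\end{equation}
Also, if $4\ell\leq h\leq N$ and $\delta=\lfloor\theta(h)\rfloor+1$, then
\begin{equation}\label{deg}
\delta\geq\tfrac13(4\ell+2)\qquad\text{and}\qquad h\leq4\delta-3.
\end{equation}

\begin{thB}
Let $G$ be a graph on at most $N$ vertices, with more than $f(|G|)$ edges and no $C_n$. Then, for some $h\geq4\ell$, there is an induced bipartite subgraph of $G$ with $h$ vertices and minimum degree greater than $\theta(h)$.
\end{thB}

To prove Theorem~B, we take a longest odd cycle of length less than $n$ in a minimal dense subgraph. Since this cycle cannot be lengthened by two, every short path outside it sends few edges to it. Averaging over paths then shows that the cycle meets too few edges.

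To deduce Theorem~A, we enlarge the bipartite subgraph and apply a two-colour argument to one of its sides. Passing to two colours in this way is familiar from~\cite{Lu,FL,Fe}.

\section{Definitions and tools}

The \emph{length} of a path is its number of edges. We write $e(U)$ for the number of edges inside a vertex set $U$, and abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. We use Dirac's theorem~\cite{Di}, that a graph on $h\geq3$ vertices with minimum degree at least $h/2$ is Hamiltonian, and the following results.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{eg}
A graph with $h$ vertices and more than $\ell(h-1)$ edges has a cycle of length at least $2\ell+1$.
\end{theorem}

\begin{theorem}[see F\"uredi and Gunderson~\cite{FG}]\label{fg}
A graph with $2\ell+t$ vertices and no $C_{2\ell+1}$ has at most $\binom{2\ell}2+\binom{t+1}2$ edges if $1\leq t<2\ell$, and at most $\lfloor(2\ell+t)^2/4\rfloor$ edges if $t\geq2\ell$.
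\end{theorem}

Thus the first bound is valid for $1\leq t\leq2\ell+1$, and a graph with $h<4\ell$ vertices and no $C_n$ has at most $\ell(h-1)$ edges.

\begin{theorem}[Brandt, Faudree and Goddard~\cite{BFG}; Brandt~\cite{Br}]\label{bfg}
Suppose that a non-bipartite graph on $h$ vertices has minimum degree at least $(h+2)/3$, or has more than $(h-1)^2/4+1$ edges. Then it has cycles of all lengths from $4$ up to the length of its longest cycle.
\end{theorem}

\begin{theorem}[Faudree, Lesniak and Schiermeyer~\cite{FLS}]\label{fls}
Every two-colouring of the edges of $K_h$, where $h\geq6$, has a monochromatic cycle of length at least $2h/3$.
\end{theorem}

\begin{theorem}[Li~\cite{Li}]
Every graph $J$ has a family of $|J|$ paths such that each edge lies on exactly two of them and each vertex occurs exactly twice as an end. A one-vertex path counts twice at its vertex.
\end{theorem}

In such a family, each vertex $v$ lies on exactly $d_J(v)+1$ paths. This gives the next corollary. The use of Li's theorem to find heavy paths is due to Frieze, McDiarmid and Reed~\cite{FMR}.

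\begin{corollary}\label{ppdc}
If the vertices of $J$ carry weights $w(v)$ and every path has total weight at most $m$, then $\sum_v w(v)(d_J(v)+1)\leq m|J|$.
\end{corollary}

The next lemma applies Ore's crossing argument~\cite{Or} twice.

\begin{lemma}\label{ore}
Let $J$ be a Hamiltonian graph on $m\geq7$ vertices. If two distinct vertices are joined by no path with exactly $m-1$ vertices, then $J$ has at least $2m-8$ non-edges.
\end{lemma}

\begin{proof}
Let $c_0\dots c_{m-1}$ be a Hamilton cycle and let the two vertices be $c_0$ and $c_r$, where $r\leq m/2$. Write $v_1,\dots,v_m$ for the sequence $c_0,c_{m-1},\dots,c_{r+1},c_1,\dots,c_r$. Consecutive terms are adjacent, except perhaps for one pair $v_iv_{i+1}$ with $2\leq i\leq m-2$. If there is no such pair, put $i=2$.

Delete $v_i$ to leave a sequence $s_1,\dots,s_{m-1}$ with $s_g=v_{i-1}$ and $s_{g+1}=v_{i+1}$. Then $s_gs_{g+1}$ is a non-edge. For each $k\leq m-2$ outside $\{g-1,g,g+1\}$, one of $s_gs_k$ and $s_{g+1}s_{k+1}$ is a non-edge, as otherwise reversing a segment gives the forbidden path. So at least $m-4$ non-edges meet $\{v_{i-1},v_{i+1}\}$ and avoid $v_i$.

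In the same way, at least $m-4$ non-edges meet $\{v_i,v_{i+2}\}$ and avoid $v_{i+1}$. Only $v_{i-1}v_{i+2}$ can lie in both families. There is one further non-edge: it is $v_5v_7$ if $v_1\dots v_m$ is a path, and $v_iv_{i+1}$ otherwise.
\end{proof}

We also need paths of prescribed length in bipartite graphs. A related result is proved in~\cite{DFLY}.

\begin{lemma}\label{paths}
Let $H$ be bipartite, with classes $X$ and $Y$ and minimum degree at least $\delta$, where $\delta\geq(4\ell+2)/3$ and $|Y|\leq2\delta-2$. Then any two distinct vertices are joined by paths of all lengths of the appropriate parity between $3$ and $2\ell-1$.
\end{lemma}

\begin{proof}
Any two vertices of $X$ have two common neighbours. Hence two vertices in opposite classes are joined by a path of length $3$, two vertices of $X$ by a path of length $4$, and two vertices of $Y$ by a path of length $2$ or $4$. Each of these paths has at least two vertices in $Y$.

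Suppose that a path $P$ of length at most $2\ell-3$, with at least two vertices in $Y$, cannot be lengthened by two while keeping its ends. Let its vertices in $Y$ be $b_1,\dots,b_k$, in order, so that $k\leq\ell-1$. Let $a$ lie between $b_1$ and $b_2$, and put $N'(z)=N(z)\setminus P$. Then:
\begin{itemize}
\item[(i)] if distinct $z,z'\in X\setminus P$ are adjacent to $b_i$ and $b_{i+1}$ respectively, then $N'(z)\cap N'(z')=\emptyset$;
\item[(ii)] if $z\in X\setminus P$ is adjacent to $b_1$ or $b_2$, then $N'(z)\cap N'(a)=\emptyset$.
\end{itemize}
Call $z\in X\setminus P$ \emph{full} if it has more than $(k+1)/2$ neighbours on $P$. By the pigeonhole principle, (i) applies to any two full vertices.

If $b_1$ and $b_2$ have distinct neighbours off $P$ that are not full, then (i) and (ii) give $|Y|-k\geq(2\delta-k-1)+(\delta-k)$. So $|Y|\geq3\delta-\ell>2\delta$, which is false.

Therefore, putting $D=\delta-\ell+1$, one of $b_1,b_2$ has at least $D-1$ full neighbours. These and $a$ have pairwise disjoint sets $N'$, so $|Y|\geq k+D(\delta-k)\geq\ell-1+D^2$. Since $|Y|\leq2D+2\ell-4$, we obtain $(D-1)^2\leq\ell-2$. This contradicts $D-1\geq(\ell+2)/3$.
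\end{proof}

The last lemma concerns two colours. Its opening steps come from the classical work on two-coloured cycles~\cite{BE,Ro,FS}.

\begin{lemma}\label{two}
Suppose that a complete graph is coloured red, blue and green, with no blue or green $C_n$. Let $X$ and $Z$ be disjoint sets with $|X|\geq3\ell+1$ and $|X\cup Z|\geq4\ell+1$. Suppose that $X$ contains no red edge and that each vertex of $Z$ has at most one red neighbour in $X$. Then $|X|=3\ell+1$, and some vertex of $X$ is joined in red to all of $Z$.
\end{lemma}

\begin{proof}
By Theorem~\ref{fls}, $X$ contains a monochromatic cycle of length at least $2\ell+1$. Take a shortest one, say the blue cycle $v_0\dots v_{L-1}$. Then $L\geq2\ell+2$, and every $v_iv_{i+2}$ is green.

Suppose that $L\geq2\ell+3$, so that every $v_iv_{i+3}$ is green too. If $L$ is odd, then the edges $v_iv_{i+2}$ form a green $L$-cycle. So every $v_iv_{i+4}$ is blue, and $v_0v_4v_3v_2v_6v_7\dots v_{L-1}$ is a blue cycle of length $L-2$. If $L$ is even, then $v_4v_6\dots v_{L-2}v_0v_3v_5\dots v_{L-1}v_1$ is a green cycle of length $L-1$. Both contradict minimality, so $L=2\ell+2$.

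Let $U_0$ and $U_1$ consist of the vertices of even and odd index. Both are green cliques. Indeed, suppose that $v_0v_{2k}$ is blue, where $2\leq k\leq\ell-1$. Then $v_1v_{2k+2}$ and $v_{L-1}v_{2k-2}$ are green, as otherwise a blue cycle would omit just $v_{2k+1}$ or just $v_{2k-1}$. These two edges and the green cycles through $U_0$ and $U_1$ give a green cycle omitting just $v_{2k}$, which is a $C_n$.

Two disjoint green edges between $U_0$ and $U_1$ would give a green $C_n$. So the green edges between these sets form a star, and its centre still has two blue neighbours on the cycle. It follows that each vertex of $U_0$ is joined to each vertex of $U_1$ by a blue path of length $2\ell-1$ inside $U_0\cup U_1$. Hence no other vertex has blue neighbours in both sets. We may thus partition $X\cup Z$ into $V_0\supseteq U_0$ and $V_1\supseteq U_1$ with no blue edge between $V_i\setminus U_i$ and $U_i$.

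Suppose that $|V_i|\geq2\ell+1$, and fix a Hamilton cycle of the clique $U_i$. Each vertex of $V_i\setminus U_i$ can be inserted, in green, into at least $\ell-1$ of its $\ell+1$ edges. By Hall's theorem, any $\ell$ such vertices can be inserted into distinct edges unless they share a red neighbour in $U_i$. As there is no green $C_n$, all of $V_i\setminus U_i$ has a common red neighbour in $U_i$. In particular, $V_i\cap X=U_i$.

This happens for at least one value of $i$, and not for both, since $|X|>2\ell+2$. The other part then has at most $2\ell$ vertices and contains $X\setminus U_i$. So $|X|=3\ell+1$ and $Z=V_i\setminus U_i$.
\end{proof}

\begin{corollary}\label{twocor}
In a colouring as in Lemma~\ref{two}:
\begin{itemize}
\item[(i)] every set containing no red edge has at most $4\ell$ vertices;
\item[(ii)] if $X$ and $Z$ are disjoint, $|X|\geq3\ell$, $|X\cup Z|\geq4\ell+1$, and no red edge inside $X\cup Z$ meets $X$, then $|X|=3\ell$ and $Z$ is a red clique.
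\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $Z=\emptyset$ in the lemma. In (ii), the lemma rules out $|X|>3\ell$. Now apply it to $X+z$ and $Z-z$ for each $z\in Z$.
\end{proof}

\section{Proof of the structural result}

Let $H$ be a smallest non-empty induced subgraph of $G$ with more than $f(|H|)$ edges. Put $h=|H|$ and $\delta=\lfloor\theta(h)\rfloor+1$. By Theorem~\ref{fg}, $h\geq4\ell$.

By minimality, $e(U)\leq f(|U|)$ for each non-empty proper subset $U$ of $V(H)$. Therefore $H$ has minimum degree at least $\delta$. Since $f(a)+f(b)\leq f(a+b-1)$, it is also $2$-connected.

We suppose that $H$ is not bipartite and seek a contradiction. A shortest odd cycle of $H$ has length at most $7$. Otherwise every vertex would have at most two neighbours on it, giving $9\delta\leq2h$, contrary to~(\ref{deg}).

Let $C=c_0\dots c_{m-1}$ be a longest odd cycle of length at most $n$ in $H$. Then $m\leq2\ell-1$, and $H$ has no $C_{m+2}$. Put
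$$O=V(H)\setminus V(C),\qquad u=|O|=h-m,\qquad j=\tfrac12(m+1).$$
The \emph{weight} $w(x)$ of $x\in O$ is its number of neighbours on $C$, and $d(x)$ is its number of neighbours in $O$. We call $x$ \emph{null}, \emph{light} or \emph{heavy} according as its weight is $0$, $1$ or at least $2$. A path of positive length in $H[O]$ \emph{links} distinct vertices $c_a$ and $c_b$ if one end is adjacent to $c_a$ and the other to $c_b$.

\begin{claim}\label{weight}
Every path in $H[O]$ with at most $m$ vertices has total weight at most $m$. If some vertex has weight greater than $j$, then all the others have weight less than $j$.
\end{claim}

\begin{proof}
Let $x_0\dots x_k$ be such a path, and put $S_i=\{a-i:x_ic_a\in E(H)\}\subseteq\mathbb Z_m$. If $S_i$ met $S_{i'}$ for some $i<i'$, we could replace an arc of $C$ of length $i'-i$ by a path of length $i'-i+2$. So the sets $S_i$ are disjoint.

A vertex of weight at least $j$ is adjacent to both ends of some edge of $C$. For a vertex of weight greater than $j$ there are at least three such edges. Inserting two vertices into distinct edges would give a $C_{m+2}$.
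\end{proof}

We call a vertex of weight greater than $j$ \emph{exceptional}. Put $h_0=3\lfloor3\ell/2\rfloor+2$, and note that $\delta\geq7$ when $h\geq h_0$. We distinguish four cases:
\begin{itemize}
\item[(A)] $h<h_0$;
\item[(B)] $h\geq h_0$ and $m=3$;
\item[(C)] $h\geq h_0$ and $m=5$;
\item[(D)] $h\geq h_0$ and $m\geq7$.
\end{itemize}

\subsection*{Case A: {\rm $h<h_0$.}}

Here $\delta\geq(h+2)/3$, unless $\ell=4$ and $h=17$, when $H$ has more than $66$ edges. Either way, Theorem~\ref{bfg} applies. By Theorem~\ref{eg}, $H$ has a cycle of length at least $n$, so it contains a $C_n$.

\subsection*{Case B: {\rm $h\geq h_0$ and $m=3$.}}

There is no $C_5$, $C_7$ or $C_9$, so every linking path has length at least $7$. Each component of $H[O]$ has at least two vertices and so, by $2$-connectivity, sends two disjoint edges to $C$. Thus there is a shortest linking path $x_0\dots x_k$.

By its minimality, the closed neighbourhoods of $x_2$ and $x_{k-2}$ are disjoint and contain only null vertices. As there is no $C_5$, some two vertices of $C$ have at most one common neighbour in $O$. So at least $2(\delta-2)-1$ vertices of $O$ are not null. Hence $h\geq3+2(\delta+1)+2\delta-5=4\delta$, contrary to~(\ref{deg}).

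\subsection*{Case C: {\rm $h\geq h_0$ and $m=5$.}}

There is no $C_7$ or $C_9$. So no path of length $1$, $3$ or $4$ links $c_i$ and $c_{i+1}$, and no path of length $2$, $3$ or $4$ links $c_i$ and $c_{i+2}$.

Each $c_i$ has at least three neighbours in $O$. We can choose distinct such neighbours $x_0,\dots,x_4$, since a failure of Hall's condition would give two vertices of weight at least $4$.

Next, choose in turn distinct new vertices $y_0,\dots,y_4\in O$ with $y_i$ adjacent to $x_i$. To see that this is possible, note that $x_i$ is not adjacent to $x_{i\pm1}$ or $y_{i\pm2}$. It is also adjacent to at most one member of each of the pairs
$$\{x_{i+2},c_{i+1}\},\quad\{x_{i-2},c_{i-1}\},\quad\{y_{i+1},c_{i-2}\},\quad\{y_{i-1},c_{i+2}\}.$$
So it has at most five neighbours among the vertices already used.

Now $y_i$ is not adjacent to $c_{i\pm1}$, to $x_{i\pm2}$ or to another $y_k$. It is adjacent to at most one member of each of $\{x_{i+1},c_{i+2}\}$ and $\{x_{i-1},c_{i-2}\}$. So it has at most four neighbours among these fifteen vertices. No two of the $y_i$ have a common neighbour elsewhere. Hence $5(\delta-4)\leq h-15\leq4\delta-18$, which is false.

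\subsection*{Case D: {\rm $h\geq h_0$ and $m\geq7$.}}

Put $\sigma=\ell+1$ if $\ell\in\{4,5\}$, $m=2\ell-1$ and $\delta\geq2\ell$. Otherwise, put $\sigma=\ell$. Thus $4\leq j\leq\sigma$.

Let $R$ be the set of heavy vertices with $d(x)<\sigma$. Put $w'(x)=w(x)-(\sigma-d(x))$ for $x\in R$, and $w'(x)=w(x)$ for the other vertices of $O$. Finally, let
$$W'=\sum_{x\in O}w'(x),\qquad T=e(V(C))+W'.$$

\begin{claim}\label{lower}
$T>f(h)-f(u)$.
\end{claim}

\begin{proof}
Since $H$ has more than $f(h)$ edges, it suffices to show that
\begin{equation}\label{peel}
e(O)\leq f(u)-\sigma|R|+\sum_{x\in R}d(x).
\end{equation}
If $R\neq O$, then $e(O)\leq f(u-|R|)+\sum_{x\in R}d(x)$. So~(\ref{peel}) holds provided that $\theta(i)\geq\sigma$ for $i>u-|R|$, and this is automatic when $\sigma=\ell$.

If $R=O$ and $\sigma=\ell$, then~(\ref{peel}) follows from $f(u)\geq\ell(u-1)$ and $e(O)\geq\ell$. The latter holds because $u>2\ell$ and every non-exceptional vertex has $d(x)\geq\delta-j\geq3$.

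Suppose that $\sigma=\ell+1$. Then each vertex of $R$ has weight at least $\ell=j$. By Claim~\ref{weight}, either $|R|\leq1$, or the vertices of $R$ have $w(x)=d(x)=\ell$ and disjoint closed neighbourhoods in $H[O]$. So $|R|\leq u/(\ell+1)$. Here $u\geq18$ if $\ell=4$ and $u\geq25$ if $\ell=5$. Thus $u-|R|\geq4\ell-1$, and $\theta(i)\geq\sigma$ for $i>u-|R|$.
\end{proof}

To state the upper bound for $T$, define, for $2\leq w\leq j$,
$$\lambda_w=\frac{w-1}{w(\sigma+1)-3},\qquad
\Phi_w=u+\lambda_w(m-3)u-(1-3\lambda_w)\max\{0,\delta-m+w-1\}.$$
The numbers $\lambda_w$ increase with $w$ and are less than $1/(\sigma+1)$. Put $\mu=(j-1)/(\sigma+1)$. Put $\varepsilon=j-3$ if $\delta<m$, and $\varepsilon=0$ otherwise. Let
\begin{align*}
\Psi_1&=\tbinom m2-2m+8+\varepsilon+\max_{2\leq w\leq j}\Phi_w,\\
\Psi_2&=\tbinom m2+j-2+\max\{u,(1+\mu)(u-\delta+2)\}.
\end{align*}
We show that
\begin{equation}\label{upper}
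T\leq\max\{\Psi_1,\Psi_2\}.
\end{equation}

\subsection*{Case D.i: {\rm Some linking path has length $2$.}}

Let this path link $c_a$ and $c_b$. No path with $m-1$ vertices that is disjoint from it joins $c_a$ to $c_b$. So Lemma~\ref{ore} gives $e(V(C))\leq\binom m2-2m+8$.

Let $n_0$ be the number of null vertices. If there is an exceptional vertex $x^*$, write $w^*=w(x^*)$ and $d^*=d(x^*)$. Otherwise, put $d^*=0$.

\begin{claim}\label{avg}
$\displaystyle\sum_{x\text{ heavy}}\bigl(w(x)(d(x)+1)-3\bigr)\leq(m-3)u+3n_0+d^*$.
\end{claim}

\begin{proof}
Form $J$ from $H[O]$ by keeping only the edges with a heavy end. Then delete each light vertex that has at most one heavy neighbour and is not adjacent to $x^*$.

A path of $J$ with $m+1$ vertices would contain one with $m$ vertices that starts at a heavy vertex. This would have at least $j$ heavy vertices, and so weight greater than $m$. Thus every path of $J$ has at most $m$ vertices, and hence weight at most $m$. Apply Corollary~\ref{ppdc}.

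Each deleted vertex reduces the contribution of the heavy vertices to the left-hand side by at most $j\leq m-3$. Each light vertex of $J$ contributes $m$ to the right-hand side. It contributes at least $3$ to the left, or at least $2$ if it is adjacent to $x^*$. Therefore
$$\sum_{x\text{ heavy}}w(x)(d(x)+1)\leq m(u-n_1)+(m-3)n_1+d^*,$$
where $n_1$ is the number of light vertices. The claim follows.
\end{proof}

\begin{claim}\label{null}
If $x$ is heavy, then $n_0\geq\delta-m+w(x)-1$, unless $x=x^*$ and $d^*=0$.
\end{claim}

\begin{proof}
Grow a path in $H[O]$ from $x$ through non-null vertices for as long as possible. If $x=x^*$, allow its second vertex to be null. If the path consists of $x$ alone, then $x\neq x^*$ and $n_0\geq\delta-w(x)\geq\delta-m+w(x)-1$.

Otherwise, let $y$ be its last vertex, and let $p$ be the number of its non-null vertices other than $y$. By Claim~\ref{weight}, the path has fewer than $m$ vertices and $w(x)+(p-1)+w(y)\leq m$. By maximality, $\delta\leq w(y)+p+n_0$. Combining these inequalities gives the claim.
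\end{proof}

Given $\lambda>0$ and a heavy vertex $x$, put
$$\xi(x)=w'(x)-1-\lambda\bigl(w(x)(d(x)+1)-3\bigr),$$
with $\lambda d^*$ added when $x=x^*$. Since $W'=u-n_0+\sum_{x\text{ heavy}}(w'(x)-1)$, Claim~\ref{avg} gives
\begin{equation}\label{lp}
W'\leq u+\lambda(m-3)u-(1-3\lambda)n_0+\sum_{x\text{ heavy}}\xi(x).
\end{equation}
If $\lambda=\lambda_w$ and $w(x)\leq w\leq j$, then $\xi(x)\leq0$. Indeed, $\lambda w(x)\leq1$, so $\xi(x)$ is largest when $d(x)=\sigma$, and there the assertion reads $\lambda\geq\lambda_{w(x)}$. There are now three possibilities.

\emph{There is no exceptional vertex.} If no vertex is heavy, then $W'\leq u$ and $T\leq\Psi_2$. Otherwise, let $w$ be the largest weight. Then~(\ref{lp}) with $\lambda=\lambda_w$, together with Claim~\ref{null}, gives $W'\leq\Phi_w$.

\emph{There is an exceptional vertex and $d^*=0$.} Then $x^*$ is not on the linking path. If it were adjacent to all of $C$, the resulting wheel would contain a path with $m-1$ vertices from $c_a$ to $c_b$. So $\delta\leq w^*\leq m-1$, and
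$$w'(x^*)-1\leq m-2-\sigma\leq j-3=\varepsilon.$$
The previous argument, applied to the other heavy vertices, gives $W'\leq u+\varepsilon$ or $W'\leq\Phi_w+\varepsilon$ for some $w$.

\emph{There is an exceptional vertex and $d^*\geq1$.} All other weights are less than $j$, so we take $\lambda=\lambda_{j-1}$. Note that $\delta-m+j-2\geq0$. By~(\ref{lp}) and Claim~\ref{null}, $W'\leq\Phi_{j-1}+\eta$, where
\begin{align*}
\eta&=\xi(x^*)-(1-3\lambda)(w^*-j+1)\\
&=j-2-\max\{0,\sigma-d^*\}-\lambda\bigl(w^*(d^*-2)-d^*+3j-6\bigr).
\end{align*}
If $d^*=1$, then $\eta\leq-1+\lambda(6-j)<0$. If $d^*\geq2$, then $w^*\geq j+1$ gives
$$\eta\leq j-2-\max\{0,\sigma-d^*\}-\lambda(jd^*+j-8).$$
This is largest when $d^*=\sigma$. It is then at most $0$, because $j(\sigma+1)-8\geq(j-1)(\sigma+1)-3$.

Thus~(\ref{upper}) holds in Case D.i.

\subsection*{Case D.ii: {\rm No linking path has length $2$.}}

Here, every path of length $2$ in $H[O]$ that starts at a heavy vertex ends at a null one. For heavy $x$, let $Q(x)$ consist of $x$ and its non-heavy neighbours in $O$. These sets are pairwise disjoint.

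Suppose that $x$ has no light neighbour. It has at most one heavy neighbour, so $|Q(x)|\geq d(x)$. If $w(x)\leq j$, then the total of $w'$ over $Q(x)$ is $w'(x)\leq d(x)\leq|Q(x)|$.

Suppose instead that $x$ has a light neighbour $z$. Then $x$ has no heavy neighbour, so $|Q(x)|=d(x)+1$. If $w(x)\leq j$, then $w'(x)-1\leq\mu(d(x)+1)$, and the total of $w'$ over $Q(x)$ is at most $(1+\mu)|Q(x)|$. Moreover, $z$ has at least $\delta-2$ other neighbours in $O$. These are null and lie in none of the sets $Q(x')$.

An exceptional vertex exceeds these estimates by at most $m-1-j=j-2$. To see this, note that a vertex of weight $m$ has only null neighbours in $O$, so that $|Q(x)|=d(x)+1$ for it. Therefore
$$W'\leq j-2+\max\{u,(1+\mu)(u-\delta+2)\},$$
and $T\leq\Psi_2$. This proves~(\ref{upper}).

\subsection*{Case D concluded: {\rm Comparing the bounds.}}

Put $\Delta=f(h)-f(h-m)-\max\{\Psi_1,\Psi_2\}$. Claim~\ref{lower} and~(\ref{upper}) give $\Delta<0$. When $\ell=4$, they give $\Delta\leq-1$, since $T$ and the values of $f$ are integers. We show that this is impossible.

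Suppose first that $\ell\leq7$. Split the range $h_0\leq h\leq N$ into maximal intervals on which $\theta$ is constant. On each interval, extended by one integer to the left, $f$ is linear. So, with $\delta$ and $\sigma$ held fixed, $\Delta$ is concave in $h$ there. Increasing $\delta$ or $\sigma$ does not decrease $\Delta$.

It therefore suffices to evaluate $\Delta$ at $h_0$ and at the right-hand end of each interval. The values, rounded down to one decimal place, are as follows.
\begin{center}
\begin{tabular}{ll|rrrrrr}
\hline
$\ell=4$&$h$&20&24&29&33\\
&$m=7$&$0$&$-0.6$&$-0.3$&$0$\\
\hline
$\ell=5$&$h$&23&29&33&37&41\\
&$m=7$&6&5.2&1.5&1.2&2.5\\
&$m=9$&2&3.3&0.3&3.6&5.7\\
\hline
$\ell=6$&$h$&29&37&41&45&49\\
&$m=7$&15&7.4&6.1&7.8&9.6\\
&$m=9$&13&9.1&6.7&8.3&11\\
&$m=11$&5.8&4.7&4.3&4.8&8.3\\
\hline
$\ell=7$&$h$&32&41&45&49&53&57\\
&$m=7$&18.5&15.2&12.2&12.8&14.8&16.8\\
&$m=9$&18.5&19.7&15.8&15.9&18.5&21.6\\
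&$m=11$&14.5&21.1&16.2&15.3&18&22.1\\
&$m=13$&6.3&15.3&9.5&11.7&13.8&18.4\\
\hline
\end{tabular}
\end{center}
For example, if $\ell=4$ and $h=24$, then $u=17$, $\delta=7$ and $\sigma=4$. In this case $f(24)-f(17)=42$, $\Psi_1=15+\Phi_4=44-\frac{24}{17}$ and $\Psi_2=42.2$. Every entry exceeds $-1$, and every entry with $\ell\geq5$ is positive, as required.

Now suppose that $\ell\geq8$. Then both $\Psi_1$ and $\Psi_2$ are at most
$$\Psi=\tbinom m2-2m+8+\tfrac12(m-3)+(h-m)\Bigl(1+\frac{m-3}{\ell+1}\Bigr).$$
For $\Psi_1$ this is immediate. For $\Psi_2$, use $u\geq2\ell+2$ and $\delta-2\geq\ell+1$, which give
$$\frac{(m-3)u}{\ell+1}\geq2m-6,\qquad \frac{(m-3)u}{\ell+1}-\mu u\geq m-5,\qquad(1+\mu)(\delta-2)\geq m-3.$$
Since $f(h)-f(h-m)-\Psi$ is concave in $m$, it suffices to show that it is non-negative for $m=7$ and for $m=2\ell-1$.

Let $m=7$. If $h\leq6\ell+4$, then $\Psi\leq6\ell+38-36/(\ell+1)\leq21\ell/2$. Also $f(h)-f(h-7)\geq21\ell/2$, except when $(\ell,h)=(9,41)$; there the difference is $90$ and $\Psi<90$. If $h\geq6\ell+4$, then $f(h)-f(h-7)\geq7(h-4)/4$. This bound equals $21\ell/2$ at $h=6\ell+4$ and grows faster than $\Psi$.

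Let $m=2\ell-1$ and put $\rho=3-6/(\ell+1)$, so that $\Psi=2\ell^2-6\ell+9+\rho(h-2\ell+1)$. If $h\leq6\ell-2$, then
$$f(h)-f(h-m)=\ell(2\ell-1)+\tfrac12\ell(h-4\ell+1).$$
This expression grows faster than $\Psi$. At $h=(9\ell+1)/2\leq h_0$, it exceeds $\Psi$ by $\frac14(\ell^2-7\ell+6)-\frac6{\ell+1}>0$.

Finally, let $h=6\ell+\tau$, where $-1\leq\tau\leq2\ell+1$. Using $\theta(i)\geq\max\{3\ell/2,(i-1)/4\}$ for $i\geq4\ell$, we obtain
$$f(h)-f(h-m)\geq\tfrac32\ell(2\ell-1)+\tfrac18\tau(\tau-1)-\tfrac14.$$
Minimising over $\tau$ gives
$$f(h)-f(h-m)-\Psi\geq\ell^2-\tfrac{15}2\ell+\tfrac{47}4-\frac{18}{\ell+1}-2\bigl(\rho+\tfrac18\bigr)^2.$$
The right-hand side is positive for $\ell=8$, where $\rho=7/3$, and for $\ell\geq9$, where $\rho<3$. This completes Case D and the proof of Theorem~B.\qed

\section{Proof of the main result}

Suppose that $K_N$ is coloured red, blue and green with no monochromatic $C_n$. We first examine any one colour with more than $f(N)$ edges, say red. Until the final step, neighbours and independent sets refer to the red graph.

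Let $H$, $h$ and $\delta=\lfloor\theta(h)\rfloor+1$ be given by Theorem~B, and let $X^0,Y^0$ be the classes of $H$. By~(\ref{deg}), the smaller class has at most $2\delta-2$ vertices, so Lemma~\ref{paths} applies to $H$.

Let $X^{i+1}$ be the set of vertices with at least two neighbours in $Y^i$. Let $Y^{i+1}$ be the set of vertices with at least two neighbours in $X^i$. Both sequences of sets are increasing.

\begin{claim}\label{layers}
The sets $X^3$ and $Y^3$ are disjoint and independent. No vertex has neighbours in both $X^2$ and $Y^3$, or in both $X^3$ and $Y^2$.
\end{claim}

\begin{proof}
Suppose that $X^i$ and $Y^i$ are disjoint. The \emph{depth} of a vertex in their union is the least $k$ for which it lies in $X^k\cup Y^k$.

Any two distinct vertices $p,q$ of this union have disjoint paths to $H$ that alternate between $X^i$ and $Y^i$ and along which the depth decreases. To find them, repeatedly move the deeper of the two current ends to a neighbour of smaller depth on the opposite side, avoiding the other end. The total length $r$ of these paths is at most the sum of the depths of $p$ and $q$.

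Suppose that $r\leq4$, and join the two ends inside $H$ by Lemma~\ref{paths}. If $p$ and $q$ are on opposite sides, this gives a path of length $2\ell-1$ between them. If they are on the same side and $r>0$, it gives one of length $2\ell$.

Paths of the second kind show that $X^i$ and $Y^i$ are independent when $i\leq2$. A vertex with neighbours in both sets therefore lies in neither, and a path of the first kind shows that there is no such vertex. So $X^{i+1}$ and $Y^{i+1}$ are disjoint. By induction, $X^2$ and $Y^2$ are independent and $X^3\cap Y^3=\emptyset$.

Now $|Y^1|\leq4\ell$ by Corollary~\ref{twocor}(i). Applying Lemma~\ref{two} to $X^0$ and the complement of $X^0\cup Y^1$ shows that $|X^0|\leq3\ell+1$. Similarly, $|Y^0|\leq3\ell+1$.

The remaining assertions follow by the same argument with $r\leq6$ for vertices on the same side, and $r\leq5$ for vertices on opposite sides. The path needed inside $H$ then has length at least $2\ell-6$. The only new requirement is a path of length $2$ when $\ell=4$. In that case, either $\delta\geq7$ and both classes have at most $13$ vertices, or $\delta=6$, $h\leq17$ and both classes have at most $11$ vertices. So any two vertices in the same class have a common neighbour.
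\end{proof}

Write $X=X^2$ and $Y=Y^2$, and assume by symmetry that $|X|\geq|Y|$. We distinguish three cases:
\begin{itemize}
\item[(E)] $|X|\geq3\ell+1$;
\item[(F)] $|X|=|Y|=3\ell$;
\item[(G)] $|X|\leq3\ell$ and $|X|+|Y|\leq6\ell-1$.
\end{itemize}

\subsection*{Case E: {\rm $|X|\geq3\ell+1$.}}

Let $Z$ be the complement of $X\cup Y^3$. Since $|Y^3|\leq4\ell$, Lemma~\ref{two} shows that $|X|=3\ell+1$ and that some $v\in X$ is adjacent to all of $Z$.

By Claim~\ref{layers}, there are no red edges between $Z$ and $Y^3$. As $|Y^3\cup Z|=5\ell$, Corollary~\ref{twocor}(ii) gives $|Y^3|\leq3\ell$, so $|Z|\geq2\ell$. The same corollary, applied to $X-v$ and $Z$, shows that $Z$ is a red clique. Then $Z+v$ contains a red $C_n$, a contradiction.

\subsection*{Case F: {\rm $|X|=|Y|=3\ell$.}}

Let $W$ be the set of the other $2\ell+1$ vertices. None of them has neighbours in both $X$ and $Y$. So we may assume that the set $K$ of those with no neighbour in $X$ has at least $\ell+1$ vertices. By Corollary~\ref{twocor}(ii), $K$ is a red clique.

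The red graph on $W$ is not Hamiltonian. So, by Dirac's theorem, some $z'\in W\setminus K$ has at most $\ell$ neighbours in $K$. Choose $z\in K$ not adjacent to $z'$. If $z'$ had only one neighbour in $X$, then the sets $X+z$ and $K-z+z'$ would contradict Lemma~\ref{two}. Hence $z'\in Y^3$, and $Y+z'$ is independent.

Let $Z$ consist of the vertices of $W-z'$ with at most one neighbour in $Y+z'$. By Claim~\ref{layers}, the vertices of $W\setminus K$ have no neighbours in $Y^3$. If some vertex of $K$ lies in $X^3$, then the same claim shows that the rest of $K$ has no neighbours in $Y$, and so lies in $Z$. Otherwise, every vertex of $K\setminus Z$ is adjacent to $z'$. Either way, $|Z|\geq\ell$.

By Lemma~\ref{two}, some $v\in Y+z'$ is adjacent to all of $Z$. This forces $W\setminus K=\{z'\}$. So $|K|=2\ell$, and $v$ has at least two neighbours in $K$. Then $K+v$ contains a red $C_n$, a contradiction.

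\subsection*{Case G: {\rm $|X|\leq3\ell$ and $|X|+|Y|\leq6\ell-1$.}}

Let $S$ be the complement of $X^1\cup Y^1$, and write $|S|=2\ell+t$. Since $h\geq4\ell$, we have $2\leq t\leq2\ell+1$. There are at most $2\ell+1-t$ vertices of depth $1$ and at most $t-2$ of depth $2$.

A vertex of depth $2$ has at most one neighbour in $H$. Every other vertex of $S$ has at most one neighbour in $X^1\cup Y^1$. By Theorem~\ref{fg}, the number of red edges meeting $S$ is therefore at most
$$\beta(t)=\tbinom{2\ell}2+\tbinom{t+1}2+(2\ell+t)+(t-2)(2\ell+1-t).$$
All other red edges join $X^1$ to $Y^1$, and
\begin{equation}\label{count}
|X^1||Y^1|+\beta(t)\leq\tfrac14(6\ell+1-t)^2+\beta(t)=11\ell^2-\ell t+4t-\tfrac14t^2-\tfrac74.
\end{equation}
The right-hand side decreases for $t\geq2$. So there are at most $11\ell^2-2\ell+5$ red edges.

\subsection*{Completing the proof}

Let the colours have $e_1\geq e_2\geq e_3$ edges. By~(\ref{budget}), the analysis above applies to the first colour, and Case G must hold for it. Thus
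$$\tfrac13(32\ell^2+4\ell)\leq e_1\leq11\ell^2-2\ell+5,$$
which forces $\ell\geq9$. It follows that
$$e_2\geq\tfrac12\Bigl(\tbinom N2-e_1\Bigr)\geq\tfrac{21}2\ell^2+3\ell-\tfrac52>f(N).$$
So Case G holds for the second colour too. For $i=1,2$, write $A_i$, $B_i$ and $t_i$ for the corresponding $X^1$, $Y^1$ and $t$.

Let $q_{11},q_{12},q_{21},q_{22}$ be the sizes of $A_1\cap A_2$, $A_1\cap B_2$, $B_1\cap A_2$ and $B_1\cap B_2$. These sets are cliques in the third colour, so each has at most $2\ell$ vertices. The row and column sums of $(q_{ik})$ are at most $3\ell$, and the total $q$ is at least $4\ell+1-t_1-t_2$. We claim that
\begin{equation}\label{overlap}
q_{11}q_{22}+q_{12}q_{21}\geq\ell(q-3\ell).
\end{equation}
By symmetry, we may assume that $q_{11}\geq q_{22}$ and $q_{11}\geq q_{12}\geq q_{21}$. If $q_{12}\geq\ell$, then the left-hand side is at least $\ell(q_{21}+q_{22})\geq\ell(q-3\ell)$. Otherwise, add the inequalities
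$$q_{12}q_{21}\geq\ell(q_{12}+q_{21}-\ell),\qquad q_{11}q_{22}\geq\ell(q_{11}+q_{22}-2\ell).$$
The first holds because $q_{12},q_{21}\leq\ell$, and the second because $0\leq q_{11},q_{22}\leq2\ell$.

The left-hand side of~(\ref{overlap}) counts the pairs that join $A_1$ to $B_1$ and also join $A_2$ to $B_2$. Each such pair has only one colour. So~(\ref{count}) gives
\begin{align*}
e_1+e_2&\leq\sum_{i=1}^2\Bigl(11\ell^2-\ell t_i+4t_i-\tfrac14t_i^2-\tfrac74\Bigr)-\ell(\ell+1-t_1-t_2)\\
&\leq21\ell^2-\ell+\tfrac{57}2<\tfrac23(32\ell^2+4\ell).
\end{align*}
But the two largest colours have at least two thirds of the edges. This contradiction proves Theorem~A.\qed

\end{document}
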